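\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hF}{\hat{\mathcal{F}}_\epsilon}
\newcommand{\mt}{m_{\mathrm{try}}}
\newcommand{\DWP}{\mathrm{DWP}_\epsilon}
\newcommand{\pto}{\overset{p}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem*{model}{LSS model}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Boolean Interaction Recovery by Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decision paths of Random Forests (RF) are used to search for interactions among features. Behr, Wang, Li and Yu justified this practice under the \emph{Locally Spiky Sparse (LSS)} model. They showed that the \emph{Depth-Weighted Prevalence (DWP)} of a set of signed features comes close to a universal upper bound exactly when the set is a union of true interactions. We give a short, self-contained proof of their theorem, with the same assumptions and constants. At each node we compare the data with a reduced regression function, in which the Boolean factors already decided by the path are replaced by $0$ or $1$. The impurity decreases of this function are explicit, and one scalar recursion controls the error of the comparison. The only outside result needed is Hoeffding's inequality.
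\end{abstract}

\section{Introduction}

In genomics and other sciences, a fitted predictor is often valued for what it reveals about the features that act together on a response. Random Forests (RF) \cite{breiman} offer a natural place to look, since every decision path is a conjunction of threshold conditions. Iterative Random Forests and their signed version \cite{basu,kumbier} accordingly report groups of features that recur on many paths. Behr, Wang, Li and Yu \cite{behr} proved that a procedure of this kind, LSSFind, is consistent.

\textbf{The \emph{Locally Spiky Sparse (LSS)} model.}
Their regression function is a linear combination of Boolean threshold rules on disjoint sets of features. Their statistic, the Depth-Weighted Prevalence (DWP), is the probability that a random walk down a random tree collects a given set of signed features. If the tree placed its cuts exactly at the true thresholds, the analysis would be a matter of coin tossing. The difficulty is that the cuts are inexact, that their errors affect all later splits, and that they alternate with uninformative cuts which need not converge at all. The proof in \cite{behr} takes a dozen lemmas and propositions and three auxiliary theorems. At its center are a simultaneous induction on three convergence statements and a separate case analysis of the uninformative splits.

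\textbf{Our contributions.}

1) We prove the main theorem of \cite{behr} (Theorem \ref{thm:main} below) from two lemmas and one proposition. We keep the actual cell of each node and idealize the \emph{function} on it. For the idealized function, every uninformative split has impurity decrease exactly zero, wherever earlier cuts fell. The only quantity to track is the volume on which the true and idealized functions differ, and this is done by the single inequality \eqref{eq:recursion}.

2) The argument gives somewhat more than the original statement. The remainder is explicit and is the same for all sets of signed features. The lower bound holds with a relative error and a better exponent (Remark 1).

\textbf{Existing theoretical works on RF.}
Two lines of work are relevant. The first concerns interaction recovery. The closest work is \cite{behr} itself, which contains the only earlier proof that we know. From it we take the notion of desirable features, the representation of a path by one coin per feature, the one-variable calculation in Lemma \ref{lem:pop}, and the use of the root split to detect non-interactions. Vuk, Ihlo and Behr \cite{vuk} extend the theory to interactions at a given test point, invoking the recovery theorem of \cite{behr} in their proof.

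The second line concerns CART in general. Empirical and population splits are compared at bounded depth in \cite{scornet,chi}. Approximating cells by a finite family of rectangles, as in our Lemma \ref{lem:unif}, is standard \cite{wager}, and sharper concentration bounds are available \cite{mazumder,xu}. Restricting a function along a decision path is a familiar device for binary features, where there is no threshold to estimate; see \cite{syrgkanis,tan} for CART in that setting. Mei et al.\ \cite{mei} study population trees through the opportunities for informative splits that feature subsampling creates. Our count of such opportunities is an instance of multiplicative drift \cite{doerr}. None of the results of these papers is assumed below.

Sections \ref{sec:lss} and \ref{sec:dwp} set up the model and DWP. Section \ref{sec:main} states the results, Section \ref{sec:disc} discusses them, and Section \ref{sec:proof} contains the proof. Numbered results of \cite{behr} refer to its arXiv version.

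\section{The LSS model and its Boolean interactions}\label{sec:lss}

Write $[p]=\{1,\dots,p\}$, and let $\mu$ denote volume on $[0,1]^p$.

\begin{model}
The data $\cD=\{(\mathbf x_i,y_i)\}_{i=1}^n$ are i.i.d.\ copies of $(X,Y)$, with regression function
\begin{equation}\label{eq:lss}
f(x)=E(Y\mid X=x)=\beta_0+\sum_{j=1}^J\beta_j\prod_{k\in S_j}\1(x_k\le\gamma_k).
\end{equation}
Here $J\ge1$ and the sets $S_j\subset[p]$ are non-empty. For constants $C_\beta>0$ and $C_\gamma\in(0,1/2)$, we have $|\beta_j|>C_\beta$ for $j\in[J]$ and $C_\gamma<\gamma_k<1-C_\gamma$ for all thresholds.
\end{model}

Factors $\1(x_k\ge\gamma_k)$ are also allowed in \cite{behr}. They reduce to \eqref{eq:lss} under the reflection $x_k\mapsto1-x_k$, which exchanges the two signs of feature $k$. Nothing below depends on which child of a node receives the boundary of the cut.

The elements of $S_\star=\bigcup_jS_j$ are the \emph{signal features}, and $s=|S_\star|$. The constraints on the model are those of \cite{behr}.
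\begin{itemize}
\item[C1] (Uniformity) The law of $X$ is $\mu$.
\item[C2] (Bounded response) $|Y|<1$.
\item[C3] (No overlap) The sets $S_1,\dots,S_J$ are pairwise disjoint.
\item[C4] (Sparsity) $s=O(1)$ and $\log(p)/n\to0$.
\end{itemize}
The model may change with $n$. Since $s$ takes only finitely many values, we may treat it as fixed.

A \emph{signed feature} is a pair $(k,\sigma)\in[p]\times\{-1,+1\}$.

\begin{definition}[Basic and union signed interactions]
The set $S_j^-=\{(k,-1):k\in S_j\}$ is a \emph{basic signed interaction} of index $j$. If $S_j=\{k\}$, then so is $\{(k,+1)\}$. A \emph{union signed interaction} is a non-empty union of basic signed interactions with distinct indices.
\end{definition}

\section{Depth-Weighted Prevalence for an RF tree ensemble}\label{sec:dwp}

\subsection{Review of RF}

Each node $t$ of a tree has a rectangular cell $R_t$. The root has depth $0$ and cell $[0,1]^p$. A split $(k,c)$ divides $R_t$ into a left part $R_l=R_t\cap\{x_k\le c\}$ and a right part $R_r=R_t\setminus R_l$. Let $\mu_n(A)$ be the fraction of the sample in $A$, and let $I_n(A)$ be the empirical variance of the responses in $A$ (zero if there are none). The \emph{impurity decrease} of the split is
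\begin{equation}\label{eq:imp}
\Delta_I^n(t;k,c)=\mu_n(R_t)I_n(R_t)-\mu_n(R_l)I_n(R_l)-\mu_n(R_r)I_n(R_r).
\end{equation}
The display that first defines $\Delta_I^n$ in \cite{behr} omits the overall factor $\mu_n(R_t)$, which has no effect on the choice of split. However, Lemma 2 of that paper and the proofs that follow it use \eqref{eq:imp}, as does \cite{vuk}. The theorem proved there, and here, concerns \eqref{eq:imp}.

Every node independently draws a uniform subset $M(t)\subset[p]$ of $\mt$ candidate features. Unless it is declared a leaf, it is split at a maximizer $(k_t,c_t)$ of \eqref{eq:imp} with $k_t\in M(t)$. We write $\Delta_I^n(t)=\Delta_I^n(t;k_t,c_t)$. Stopping and tie-breaking may follow any rule based on the data, the node, its candidate set and independent randomization. The assumptions on the ensemble are again those of \cite{behr}.
\begin{itemize}
\item[A1] (Increasing depth) The smallest depth of a leaf, over all trees, tends to infinity in probability.
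\item[A2] (Balanced splits) Every split made is \emph{balanced}, meaning that each child has more than a fraction $C_\gamma$ of the volume of its parent.
\item[A3] ($\mt$ of order $p$) $C_mp+(1-C_m)s\le\mt\le(1-C_m)(p-s)$ for a constant $C_m\in(0,1/2)$.
\item[A4] (No resampling) Every tree is grown on all of $\cD$.
\end{itemize}
One may read A2 as a constraint on the maximization or as a property of the maximizer. In either case the chosen split is balanced and is at least as good as every balanced split on a candidate feature, which is all we use. By A2,
\begin{equation}\label{eq:vol}
C_\gamma^{\,i}\le\mu(R_t)\le(1-C_\gamma)^i\qquad\text{for every node $t$ of depth $i$.}
\end{equation}

\subsection{Depth-weighted prevalence (DWP)}

Given a random tree $T$, let $\cP$ be the path that starts at the root and turns left (sign $-1$) or right (sign $+1$) by fair coin tosses until it reaches a leaf. Denote the depth of that leaf by $D(\cP)$. For $\epsilon>0$, let $\hF$ be the set of pairs $(k,\sigma)$ such that the first split on $k$ along $\cP$ has impurity decrease greater than $\epsilon$, and $\cP$ turns in direction $\sigma$ there.

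\begin{definition}[DWP]
For a set $S^\pm$ of signed features, $\DWP(S^\pm)=P_{(\cP,T)}(S^\pm\subset\hF\mid\cD)$.
\end{definition}

\section{Main results}\label{sec:main}

Throughout, $S^\pm$ denotes a non-empty set of signed features. Given $\epsilon,\eta>0$ and a maximal size $s_{\max}$, the algorithm LSSFind of \cite{behr} returns
\[
\mathscr S=\{S^\pm:\ |S^\pm|\le s_{\max},\ \ 2^{|S^\pm|}\,\DWP(S^\pm)\ge1-\eta\}.
\]

\textbf{Illustrative example:}
Let $f=\frac12\1(x_1\le\gamma_1)\1(x_2\le\gamma_2)$, and suppose that the root is cut on feature $1$ at a point $c$ near $\gamma_1$. Replace $f$ by $\frac12\1(x_2\le\gamma_2)$ in the left child and by $0$ in the right child. This is wrong only in the thin strip between $c$ and $\gamma_1$. On the left, feature $2$ remains worth splitting, and on the right it does not. Hence a path that turns left at both features collects $\{(1,-1),(2,-1)\}$, whichever feature comes first. The singleton $\{(2,-1)\}$, in contrast, is lost whenever the path begins with a right turn at feature $1$.

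The following three theorems are due to Behr et al.\ \cite{behr}. The second is their main result.

\begin{theorem}\label{thm:upper}
For all data, all $\epsilon>0$ and all $S^\pm$, we have $\DWP(S^\pm)\le2^{-|S^\pm|}$.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume the LSS model with C1--C4, and A1--A4. Fix $\epsilon>0$ and put
\[
b(\epsilon)=\left(\frac{4\epsilon}{C_\beta^2C_\gamma^{2s-1}}\right)^{C_m^{2s}/\log(1/C_\gamma)}.
\]
There is a remainder $r_n(\cD,\epsilon)\pto0$, not depending on $S^\pm$, with the following properties.
\begin{itemize}
\item (Interaction lower bound) If $S^\pm$ is a union signed interaction, then
\[\DWP(S^\pm)\ge2^{-|S^\pm|}-b(\epsilon)-r_n(\cD,\epsilon).\]
\item (Non-interaction upper bound) For every other $S^\pm$,
\[\DWP(S^\pm)\le2^{-|S^\pm|}\bigl(1-C_m^s/2\bigr)+r_n(\cD,\epsilon).\]
\end{itemize}
\end{theorem}

\textbf{Proof sketch:}
Only the top $d$ levels of a tree matter, where $d$ does not depend on $n$, because deeper cells are too small to yield a decrease of $\epsilon$. On these levels the empirical decreases are close to those of the reduced function. So the tree splits on a feature of the reduced function whenever one is a candidate, and no other split has a decrease above $\epsilon$. The number of such features then decays geometrically in mean along the path, which gives the lower bound. The upper bound comes from one wrong turn at the root, as in the example. Section \ref{sec:proof} has the full proof.

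\textbf{Remark 1:}
The proof shows that every union signed interaction satisfies
\begin{equation}\label{eq:sharp}
\DWP(S^\pm)\ge2^{-|S^\pm|}\bigl(1-a(\epsilon)\bigr)-r_n(\cD,\epsilon),\qquad
a(\epsilon)=s\left(\frac{4\epsilon}{C_\beta^2C_\gamma^{2s-1}}\right)^{C_m/(s\log(1/C_\gamma))},
\end{equation}
and that $a(\epsilon)\le b(\epsilon)$ whenever $b(\epsilon)\le1/2$. In the factor $C_\gamma^{2s-1}$, the number $s$ serves only as a bound on $|S_j|$. It may be replaced there by $\max_j|S_j|$, which is the form used in the proofs of \cite{behr} and in \cite{vuk}.

\begin{theorem}\label{thm:find}
In the setting of Theorem \ref{thm:main}, fix $s_{\max}$ and let $2^sb(\epsilon)<\eta<C_m^s/2$. With probability tending to one, $\mathscr S$ is the family of union signed interactions of size at most $s_{\max}$. Its minimal members are then the basic signed interactions of size at most $s_{\max}$.\footnote{The statement in \cite{behr} selects maximal members. This misprint is pointed out in \cite{vuk}.}
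\end{theorem}

\begin{proof}
A union signed interaction has at most $s$ elements, so $2^{|S^\pm|}\DWP(S^\pm)\ge1-2^sb(\epsilon)-2^sr_n$. Any other set of size at most $s_{\max}$ has $2^{|S^\pm|}\DWP(S^\pm)\le1-C_m^s/2+2^{s_{\max}}r_n$. The same $r_n\pto0$ serves all sets, so with probability tending to one the threshold $1-\eta$ separates the two families. The last assertion follows from C3.
\end{proof}

\textbf{Remark 2:}
The text of \cite{behr} also mentions a variant of $\hF$, which records the sign at the first split on $k$ \emph{among those} with decrease above $\epsilon$. The theorems hold for this variant too. In the proof of Theorem \ref{thm:upper}, attach the coin $B_k$ to that split. For Theorem \ref{thm:main}, Proposition \ref{prop:filter}(ii) and property (F2) below show that the two versions of $\hF$ coincide on the event $\cE$, outside of which the bounds are trivial.

\section{Discussion}\label{sec:disc}

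The proof separates the roles of the assumptions. Independence and disjointness make the reduced function an LSS function of coordinates that the cell leaves unconstrained. Balance confines the analysis to bounded depth. The lower bound on $\mt$ lets signal features be found quickly, and the upper bound gives each of them a chance to be the only signal candidate at the root. Assumption A1 is needed only for the interaction lower bound. Our constants $d$ and $\delta$ are explicit, but they were chosen for brevity and do not give realistic sample sizes. Correlated features and overlapping interactions are not covered, since Lemma \ref{lem:pop} can fail for them.

\section{Proof of Theorem \ref{thm:upper} and Theorem \ref{thm:main}}\label{sec:proof}

Put
\[
\kappa=\tfrac14C_\beta^2C_\gamma^{2s-1},\qquad L=\frac{\log(\kappa/\epsilon)}{\log(1/C_\gamma)},
\]
so that $\kappa C_\gamma^L=\epsilon$, $\ b(\epsilon)=e^{-C_m^{2s}L}$ and $a(\epsilon)=se^{-C_mL/s}$.

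\subsection{The population case -- reduced regression functions}

We attach to each node $t$ a \emph{reduced function} $f_t$ and a set $U(t)$ of \emph{desirable features}. At the root they are $f$ and $S_\star$. If $t$ is split on a feature outside $U(t)$, both children inherit $f_t$ and $U(t)$. If $t$ is split on $k\in U(t)\cap S_j$, then, whatever the cut point:
\begin{itemize}
\item for the left child, replace the factor $\1(x_k\le\gamma_k)$ in $f_t$ by $1$ and delete $k$ from $U(t)$;
\item for the right child, replace that factor by $0$ and delete all of $S_j$ from $U(t)$.
\end{itemize}
The construction and C3 give three properties.
\begin{itemize}
\item[(F1)] $f_t(x)=\text{const}+\sum_{j:\,S_j\cap U(t)\neq\emptyset}\ \beta_j\prod_{k\in S_j\cap U(t)}\1(x_k\le\gamma_k)$.
\item[(F2)] No split above $t$ uses a feature of $U(t)$. Each path has at most $s$ splits on desirable features.
\item[(F3)] $|f_t|\le1$. Indeed, every value of $f_t$ is taken by $f$ on a set of positive volume, and C2 applies.
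\end{itemize}
For a balanced split $(k,c)$ of $R_t$, define the \emph{ideal decrease}
\begin{equation}\label{eq:ideal}
\Delta(t;k,c)=\frac{(\int_{R_l}f_t)^2}{\mu(R_l)}+\frac{(\int_{R_r}f_t)^2}{\mu(R_r)}-\frac{(\int_{R_t}f_t)^2}{\mu(R_t)}.
\end{equation}

\begin{lemma}\label{lem:pop}
Let $t$ have depth $i$, and let $(k,c)$ be a balanced split of $R_t$. If $k\notin U(t)$, then $\Delta(t;k,c)=0$. If $k\in U(t)$, then $(k,\gamma_k)$ is balanced, and $G=\Delta(t;k,\gamma_k)$ satisfies
\[
G\ge2\kappa C_\gamma^{\,i},\qquad \Delta(t;k,c)\le G\,(1-|c-\gamma_k|).
\]
\end{lemma}

\begin{proof}
Let $X$ be uniform on $R_t$, so that its coordinates are independent, and let $Z=\1(X_k\le c)$. Then
\[
\Delta(t;k,c)=\mu(R_t)\Var\bigl(E[f_t(X)\mid Z]\bigr)=\mu(R_t)\,\frac{\Cov(f_t(X),Z)^2}{\Var Z}.
\]
If $k\notin U(t)$, then $f_t$ does not depend on $x_k$ by (F1), and the covariance vanishes.

Let $k\in U(t)\cap S_j$. By (F2), the coordinates in $U(t)$ are uniform on $[0,1]$. Hence $(k,\gamma_k)$ is balanced, and by (F1)
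\[
E[f_t(X)\mid X_k]=\text{const}+w\1(X_k\le\gamma_k),\qquad w=\beta_j\prod_{\ell\in(S_j\cap U(t))\setminus\{k\}}\gamma_\ell .
\]
With $u=\min(c,\gamma_k)$ and $v=\max(c,\gamma_k)$, the covariance equals $wu(1-v)$, and $\Var Z=c(1-c)$. Thus $G=\mu(R_t)w^2\gamma_k(1-\gamma_k)$ and
\[
\Delta(t;k,c)=G\,\frac{u(1-v)}{v(1-u)}=G\Bigl(1-\frac{v-u}{v(1-u)}\Bigr)\le G\,(1-|c-\gamma_k|).
\]
The bound on $G$ follows from \eqref{eq:vol}, $|w|\ge C_\beta C_\gamma^{s-1}$ and $\gamma_k(1-\gamma_k)\ge C_\gamma/2$.
\end{proof}

\subsection{The finite sample case}

Fix a positive integer $d\ge L$ with $(1-C_\gamma)^d\le\epsilon/2$, and set
\[
\lambda=\kappa C_\gamma^d\le\epsilon,\qquad\delta=\frac{\lambda}{10\,(1+18/\lambda)^s}.
\]
These numbers do not depend on $n$ or $p$.

\subsubsection{Uniform convergence}

A \emph{box} is a subset of $[0,1]^p$ defined by $d$ inequalities, each of the form $x_k<c$, $x_k\le c$, $x_k>c$ or $x_k\ge c$ with $c\in[0,1]$. Redundant inequalities are allowed, so every cell of depth at most $d$ is a box. Let $\nu_n(A)=n^{-1}\sum_iy_i\1(\mathbf x_i\in A)$, and let $\cE$ be the event that
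\[
|\mu_n(A)-\mu(A)|\le\delta\quad\text{and}\quad\Bigl|\nu_n(A)-\int_Af\Bigr|\le\delta\qquad\text{for every box }A.
\]

\begin{lemma}\label{lem:unif}
For $n\ge4d/\delta$, we have $P(\cE^c)\le4\,(4p(n+1))^d\,e^{-n\delta^2/8}$. By C4, this tends to $0$.
\end{lemma}

\begin{proof}
Let $W$ be either $(1+Y)/2$ or $(1-Y)/2$, so that $W\in[0,1]$. Put $F(A)=E[W\1(X\in A)]$, and let $F_n(A)$ be the corresponding sample mean. Hoeffding's inequality \cite{hoeffding} states that a mean of $n$ i.i.d.\ variables in $[0,1]$ deviates from its expectation by more than $z$ with probability at most $2e^{-2nz^2}$. There are at most $(4p(n+1))^d$ \emph{grid boxes}, meaning boxes whose thresholds are multiples of $1/n$. So, outside an event of the stated probability, $|F_n-F|\le\delta/4$ on all grid boxes, for both choices of $W$.

Rounding thresholds places any box $A$ between grid boxes $A'\subset A\subset A''$ with $F(A'')-F(A')\le d/n\le\delta/4$. Since $F_n$ and $F$ are monotone under inclusion, $|F_n(A)-F(A)|\le\delta/2$. The two choices of $W$ have sum $1$ and difference $Y$, so $\cE$ holds.
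\end{proof}

\subsubsection{Filtering of desirable features}

The next statement is deterministic.

\begin{proposition}\label{prop:filter}
On $\cE$, the following hold for every inner node $t$ of every tree. Let $i$ be the depth of $t$.
\begin{enumerate}
\item[(i)] If $i<d$ and $M(t)\cap U(t)\neq\emptyset$, then $k_t\in U(t)$ and $\Delta_I^n(t)>\kappa C_\gamma^{\,i}$.
\item[(ii)] If $k_t\notin U(t)$, then $\Delta_I^n(t)<\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $i\ge d$, then $R_t$ lies in a cell of depth $d$. By C2, \eqref{eq:vol} and $\cE$,
\[\Delta_I^n(t)\le\mu_n(R_t)\le(1-C_\gamma)^d+\delta<\epsilon.\]
It remains to treat nodes of depth $i<d$. For these, define
\[
e_t=\mu\{x\in R_t:f(x)\neq f_t(x)\},\qquad\rho_t=9(\delta+2e_t).
\]

\textbf{Step 1.} Every balanced split $(k,c)$ of $R_t$ satisfies
\begin{equation}\label{eq:compare}
|\Delta_I^n(t;k,c)-\Delta(t;k,c)|\le\rho_t.
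\end{equation}
Indeed, expanding the variances shows that \eqref{eq:imp} is the expression \eqref{eq:ideal} with $\nu_n(A)$ and $\mu_n(A)$ in place of $\int_Af_t$ and $\mu(A)$, where $0^2/0=0$. For $|u|\le v$ we have $u^2/v=\max_{|z|\le1}(2zu-z^2v)$. Hence
\[
|u^2/v-u'^2/v'|\le2|u-u'|+|v-v'|\qquad\text{whenever }|u|\le v\text{ and }|u'|\le v'.
\]
By C2 and (F3), this applies to $(\nu_n(A),\mu_n(A))$ and $(\int_Af_t,\mu(A))$ for each of the boxes $A=R_l,R_r,R_t$. On $\cE$, the first entries differ by at most $\delta+2e_t$ and the second entries by at most $\delta$. So each of the three terms changes by at most $3(\delta+2e_t)$.

\textbf{Step 2.} We show that $\rho_t<\lambda$. At the root, $\rho_t=9\delta$. Let $t'$ be a child of $t$. If $k_t\notin U(t)$, then $f_{t'}=f_t$, so $\rho_{t'}\le\rho_t$. Suppose instead that $k=k_t\in U(t)$. The chosen split is at least as good as $(k,\gamma_k)$, so Lemma \ref{lem:pop} and \eqref{eq:compare} give
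\[
G-\rho_t\le\Delta_I^n(t;k,\gamma_k)\le\Delta_I^n(t)\le G\,(1-|c_t-\gamma_k|)+\rho_t .
\]
As $G\ge2\lambda$, it follows that $|c_t-\gamma_k|\le\rho_t/\lambda$. On $R_{t'}$, the functions $f_{t'}$ and $f_t$ agree unless $x_k$ lies between $c_t$ and $\gamma_k$. Therefore $e_{t'}\le e_t+\rho_t/\lambda$, that is,
\begin{equation}\label{eq:recursion}
\rho_{t'}\le(1+18/\lambda)\,\rho_t.
\end{equation}
By (F2), this case occurs at most $s$ times on a path. Hence $\rho_t\le9\delta(1+18/\lambda)^s<\lambda$ at all nodes of depth less than $d$.

\textbf{Step 3.} By Lemma \ref{lem:pop} and Steps 1 and 2, a balanced split on a feature outside $U(t)$ has empirical decrease less than $\lambda\le\epsilon$. This proves (ii). For $k\in M(t)\cap U(t)$, the split $(k,\gamma_k)$ has empirical decrease greater than $2\kappa C_\gamma^{\,i}-\lambda\ge\kappa C_\gamma^{\,i}\ge\lambda$. The chosen split is at least as good, so it uses a feature of $U(t)$. This proves (i).
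\end{proof}

\subsubsection{Combining results}

Fix the data. All probabilities below are conditional on $\cD$. Independently of $T$, draw independent fair signs $B_k$, $k\in[p]$. Let the path follow $B_k$ at its first split on feature $k$, and use further independent fair signs at repeated splits. No sign is read twice, so this generates $\cP$ with the correct law. For a given $S^\pm$, let
\[
\Gamma=\{B_k=\sigma\text{ for all }(k,\sigma)\in S^\pm\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The event $\{S^\pm\subset\hF\}$ is contained in $\Gamma$. If $S^\pm$ contains both signs of a feature, then $\Gamma$ is empty. Otherwise $P(\Gamma)=2^{-|S^\pm|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
r_n(\cD,\epsilon)=\1(\cE^c)+P\bigl(D(\cP)<d\mid\cD\bigr).
\]
Its expectation over the data tends to $0$ by Lemma \ref{lem:unif} and A1, so $r_n\pto0$. Outside $\cE$ we have $r_n\ge1$, and all the bounds are trivial. Assume from now on that $\cE$ holds. Let $t_i$ be the node of $\cP$ at depth $i$, when there is one.

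\medskip\noindent\textbf{Proof of the interaction lower bound.}
We first prove \eqref{eq:sharp}. It is trivial if $L\le0$, so assume $L>0$ and put $h=\lceil L\rceil\le d$. Let $V_i=|U(t_i)|$ if $D(\cP)\ge i$, and $V_i=0$ otherwise. This sequence is non-increasing, and $V_0=s$.

For $i<h$, condition on all the signs and on the random draws at the nodes of $\cP$ of depth less than $i$. This determines $V_i$. If $V_i>0$, it also determines $t_i$, and the fresh set $M(t_i)$ meets $U(t_i)$ with probability at least $\mt/p\ge C_m$. When it does, $t_i$ is a leaf or, by Proposition \ref{prop:filter}(i), is split on a desirable feature. In both cases $V_{i+1}\le V_i-1$. The conditional mean of $V_{i+1}$ is thus at most
\[V_i-C_m\1(V_i>0)\le(1-C_m/s)V_i.\]
Since $\Gamma$ depends only on the signs, iterating gives
\begin{equation}\label{eq:drift}
P(V_h>0\mid\Gamma)\le E[V_h\mid\Gamma]\le s(1-C_m/s)^h\le a(\epsilon).
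\end{equation}

Suppose that $\Gamma$ holds, $D(\cP)\ge d$ and $V_h=0$. Take $(k,\sigma)\in S^\pm$, with $k\in S_j$. Feature $k$ was deleted from the desirable set by the split at some $t_i$ with $i\le h-1<L$. That split uses a desirable feature $\ell\in S_j$, and by (F2) it is the first split on $\ell$. If $\ell\neq k$, the path must have turned right there. But then $|S_j|>1$, so $(\ell,-1)\in S^\pm$ because $S^\pm$ is a union signed interaction, and $\Gamma$ forces a left turn. Hence $\ell=k$. The path turns in direction $B_k=\sigma$, and $\Delta_I^n(t_i)>\kappa C_\gamma^{\,i}>\epsilon$ by Proposition \ref{prop:filter}(i). So $(k,\sigma)\in\hF$. We conclude that
\[
\DWP(S^\pm)\ge P(\Gamma,\,V_h=0)-P(D(\cP)<d),
\]
and \eqref{eq:drift} gives \eqref{eq:sharp}.

It remains to compare the constants. If $b(\epsilon)>1/2$, the asserted lower bound is negative. Otherwise, using $s\le2^{s-1}$ and $C_m^{1-2s}\ge2^{2s-1}\ge s^2$, we get
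\[
a(\epsilon)=s\,b(\epsilon)^{C_m^{1-2s}/s}\le s\,b(\epsilon)^s\le b(\epsilon).
\]

\medskip\noindent\textbf{Proof of the non-interaction upper bound.}
By Proposition \ref{prop:filter}(ii), a feature enters $\hF$ only at a node where it is desirable. We may therefore assume that $S^\pm$ contains only signal features, each with one sign, since otherwise its DWP is $0$.

As $S^\pm$ is not a union signed interaction, its part on some $S_j$ with $|S_j|\ge2$ is neither empty nor equal to $S_j^-$. We can then choose distinct $k,\ell\in S_j$ such that $(k,-1)\notin S^\pm$ and $\ell$ occurs in $S^\pm$. Indeed, if some feature of $S_j$ is absent from $S^\pm$, take it as $k$. If none is absent, take a feature with sign $+1$ as $k$. Consider the event
\[
H=\{M(t_0)\cap S_\star=\{k\}\}\cap\{B_k=+1\}.
\]
On $H$, either the root is a leaf, or Proposition \ref{prop:filter}(i) shows that it is split on $k$. In the latter case the path turns right, and $\ell$ ceases to be desirable. In both cases $\ell$ never enters $\hF$, so
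\[
\DWP(S^\pm)\le P(\Gamma\setminus H)=2^{-|S^\pm|}\bigl(1-P(H\mid\Gamma)\bigr).
\]
Since $(k,-1)\notin S^\pm$, we have $P(B_k=+1\mid\Gamma)\ge1/2$. The set $M(t_0)$ is independent of the signs, and by A3
\[
P\bigl(M(t_0)\cap S_\star=\{k\}\bigr)=\frac{\mt}{p}\prod_{i=1}^{s-1}\Bigl(1-\frac{\mt-1}{p-i}\Bigr)\ge\frac{\mt}{p}\Bigl(1-\frac{\mt}{p-s}\Bigr)^{s-1}\ge C_m^s .
\]
Thus $P(H\mid\Gamma)\ge C_m^s/2$, which proves the upper bound.
\end{proof}

\end{document}
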